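\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\Lexp}{L^2_{\exp}(X)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The heat kernel transform by elementary means]
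{The image of the heat kernel transform on noncompact symmetric spaces:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"otz, \'Olafsson and Stanton described the image of $L^2(G/K)$ under the
heat kernel transform as a space of holomorphic functions on the complex
crown. We give a short proof of their theorem, including the holomorphic
continuation and the Gutzmer identity on which it rests. The proof uses
Bochner's theorem and the radial Laplace equation in place of the complex
Iwasawa decomposition and the complex convexity theorem.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
On Euclidean space and on compact symmetric spaces, the heat operator followed
by analytic continuation is a unitary map from $L^2$ onto a weighted Bergman
space \cite{Ba,Ha,St}. On a symmetric space $X=G/K$ of noncompact type the
continuation takes place on the complex crown $\Xi$ of \cite{AG}, and it
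defines the \emph{heat kernel transform} $H_t:L^2(X)\to\cO(\Xi)$ of \cite{KS2}.

The image of $H_t$ was found by Kr\"otz, \'Olafsson and Stanton
\cite[Th.~3.3]{KOS}. They integrate $|F|^2$ over the $G$-orbits in $\Xi$, and
they apply to the resulting function $\cO_{|F|^2}$ a shift operator $D$ which
makes it entire on $\fa_\C$. Their theorem says that, for an explicit Gaussian
$w_t$,
\[
\|f\|^2=\int_\fa (D\cO_{|H_tf|^2})(2iY)\,w_t(Y)\,dY ,
\]
and that $\im H_t$ is cut out of a space $\cG(\Xi)$ of holomorphic functions by
the finiteness of this integral. (For the factor $2$ see Remark
\ref{rem-two}.) Other descriptions of the image are given in \cite{OS} and,
for complex $G$, in \cite{HM}.

The last step of the proof in \cite{KOS} is a Gaussian integral, and we keep
it. The difficulty lies in the results which lead up to that step:
\begin{itemize}
\item the inclusion $\Xi\subset N_\C A_\C\cdot x_o$ \cite{KS1,Hu,Ma};
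\item the continuation of spherical functions to the doubled tube
$\fa+2i\Omega$ \cite{KS1}, and their estimate there by means of the complex
convexity theorem \cite{GK};
\item the continuation of the heat kernel to $\Xi$ \cite{KS2};
\item Faraut's Gutzmer identity \cite{Fa}.
\end{itemize}

The purpose of this note is to prove the theorem without quoting any of these.
The main observation concerns the Taylor series of a spherical function on
$\fa$. By Bochner's theorem its even terms are, up to sign, convex
polynomials. The Taylor coefficients of $1/x-\cot x$ are positive. These two
facts turn the radial Laplace equation into a differential inequality for the
partial sums, and Cauchy--Schwarz then bounds their logarithmic gradient up to
the first pole of the cotangent (Lemma \ref{lem-moment}). This gives
continuation and estimate at once. The Gutzmer identity follows from Fourier
analysis on $\fa$ (Lemma \ref{lem-gutzmer}), and Bernstein's inequality for
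polynomials carries us from the flats to the crown (Lemma \ref{lem-flats}).
From outside we take only classical analysis, the standard theory of the real
space $X$, and the polar coordinates on $\Xi$ from \cite{AG}.

Several ingredients have precedents. Kr\"otz, Kunze and Stanton
\cite[\S1]{KKS} introduced the Bochner measure of a spherical function into
this subject. They deduce the finiteness of its exponential moments from
\cite{KS1}, and we argue in the opposite direction. Opdam \cite{Op} and Ho and
\'Olafsson \cite{HO} obtain sharper bounds for spherical functions from
differential inequalities, using Cherednik operators. Kr\"otz and
Schlichtkrull \cite{KSch} found a simpler way to continue Laplace
eigenfunctions to $\Xi$, based on Zerner's theorem and Bochner's tube theorem,
and they also assemble the extension from flats. The use of Bernstein's
inequality to complexify a series of homogeneous polynomials is classical.

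\section{Analysis on the symmetric space and its crown}
\noindent
Let $G$ be a connected semisimple Lie group contained in its simply connected
complexification $G_\C$, and let $K$ be a maximal compact subgroup. We regard
$X=G/K$ as the $G$-orbit of $x_o=eK_\C$ in $X_\C=G_\C/K_\C$, and functions on
$X$ as right $K$-invariant functions on $G$. Let $\fg=\fk\oplus\fp$ be the
Cartan decomposition and $\fa\subset\fp$ a maximal abelian subspace, of
dimension $n$. We write $\Sigma^+$ for a system of positive restricted roots,
$m_\alpha$ for their multiplicities, $\rho=\frac12\sum m_\alpha\alpha$, and
$\cW$ for the Weyl group. Norms on $\fa$ and $\fa^*$ come from the Killing
form.

\subsection{The complex crown}
Put
\[
\Omega=\{Y\in\fa:|\alpha(Y)|<\tfrac\pi2\text{ for all }\alpha\in\Sigma^+\},
\qquad \Xi=G\exp(i\Omega)\cdot x_o .
\]
The set $\hO=\Ad(K)\Omega=\{Y\in\fp:\|\ad Y\|<\frac\pi2\}$ is open and convex.
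By \cite[Prop.~4]{AG} (see also \cite[Prop.~4.7]{NO}), $\Xi$ is open in $X_\C$
and
\begin{equation}\label{eq-polar}
G\times_K\hO\to\Xi,\quad [g,Y]\mapsto g\exp(iY)\cdot x_o,
\qquad\text{is a diffeomorphism.}
\end{equation}
Up to a translation, the differential of $Z\mapsto\exp Z\cdot x_o$ on $\fp_\C$
is $\sinh(\ad Z)/\ad Z$ (cf.\ \cite[Ch.~IV, Th.~4.1]{He1}). It is invertible
for $Z\in i\hO$. For $\omega\subset\fa$ we write $\cT(\omega)=\fa+i\omega$.

\begin{lemma}\label{lem-flats}
Let $u\in C^\infty(X)$. Suppose that the functions $H\mapsto u(g\exp H)$,
$g\in G$, extend holomorphically from $\fa$ to $\cT(\Omega)$, and that on each
compact set the extensions are bounded uniformly in $g$. Then $u$ extends
holomorphically to $\Xi$.
\end{lemma}

\begin{proof}
Let $p_{g,j}$ be the term of degree $j$ in the Taylor series at $0$ of the
function $Y\mapsto u(g\exp Y)$ on $\fp$, and put $S_g=\sum_jp_{g,j}$. Note that
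$p_{gk,j}=p_{g,j}\circ\Ad(k)$ for $k\in K$. Fix $0<r<1$. For $Y\in r^2\Omega$
and $|\zeta|\le1/r$ the points $\zeta Y$ lie in one compact subset of
$\cT(\Omega)$. Cauchy's estimates in $\zeta$ therefore give a constant $C$ with
\[
|p_{g,j}(Y)|\le Cr^j,\qquad S_g(Y)=u(g\exp Y)
\]
for all $g$, all $j$ and all $Y\in r^2\Omega$, hence for all $Y\in r^2\hO$.

A polynomial $p$ of degree at most $j$ in one variable satisfies Bernstein's
inequality $|p(i\delta)|\le e^{j\delta}\max_{[-1,1]}|p|$ for $\delta>0$. (Apply
the maximum principle to $z^jp(\frac12(z+z^{-1}))$ in the unit disc.) Taking
$p(s)=p_{g,j}(Y+sV)$ we get
\[
|p_{g,j}(Y+i\delta V)|\le C(re^\delta)^j\qquad\text{whenever }Y\pm V\in r^2\hO .
\]
With $re^\delta<1$ this shows that $S_g$ converges uniformly on a neighborhood
of $r^2\hO$ in $\fp_\C$, and by homogeneity on a neighborhood of $ir^2\hO$.
Since $r$ is arbitrary, $S_g$ is holomorphic near $\hO\cup i\hO$.

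By \eqref{eq-polar} we may define an extension $F$ of $u$ to $\Xi$ by
$F(g\exp(iY)\cdot x_o)=S_g(iY)$. To see that it is holomorphic, fix
$(g,Y)\in G\times\hO$. The map $Z\mapsto g\exp Z\cdot x_o$ is injective on the
segment $[0,iY]$ and locally biholomorphic along it, so it is biholomorphic on
a neighborhood of the segment. On the image of such a neighborhood define a
holomorphic function $\Phi$ by $\Phi(g\exp Z\cdot x_o)=S_g(Z)$. Then $\Phi=u$
on $X$ near $g\cdot x_o$. For $(g',Y')$ close to $(g,Y)$, the functions
\[
\zeta\mapsto\Phi(g'\exp(\zeta Y')\cdot x_o)\quad\text{and}\quad
\zeta\mapsto S_{g'}(\zeta Y')
\]
are holomorphic near $[0,i]$, and both equal $u(g'\exp\zeta Y')$ for small real
$\zeta$. So they agree at $\zeta=i$. By \eqref{eq-polar} this says that
$F=\Phi$ near $g\exp(iY)\cdot x_o$.
\end{proof}

\subsection{Spherical functions}
Let $a(g)$ be the $A$-component of $g$ in the real Iwasawa decomposition
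$G=NAK$. For $\lambda\in i\fa^*$ put
\[
\varphi_\lambda(g)=\int_Ka(kg)^{\rho+\lambda}\,dk,\qquad
E=E(\lambda)=|\lambda|^2+|\rho|^2 .
\]
We recall from \cite[Chs.~II and IV]{He2} that $\varphi_\lambda$ is smooth,
$K$-bi-invariant and positive definite, that it depends only on the
$\cW$-orbit of $\lambda$, and that $\phi=\varphi_\lambda\circ\exp|_\fa$
satisfies the radial Laplace equation
\begin{equation}\label{eq-radial}
L\phi+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\alpha\;\partial_\alpha\phi=-E\phi
\end{equation}
off the root hyperplanes. Here $L$ is the Euclidean Laplacian of $\fa$, and
$\partial_\alpha$ is the derivative along the vector dual to $\alpha$.

Bochner's theorem gives a $\cW$-invariant probability measure $\sigma_\lambda$
on $\fa^*$ with
\begin{equation}\label{eq-bochner}
\varphi_\lambda(\exp H)=\int_{\fa^*}e^{i\xi(H)}\,d\sigma_\lambda(\xi)
\qquad(H\in\fa).
\end{equation}
It has moments of all orders because $\phi$ is smooth, and it depends weakly
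continuously on $\lambda$ by L\'evy's theorem.

\begin{lemma}\label{lem-moment}
For each compact set $Q\subset2\Omega$ there is a constant $C$ such that
\[
\int_{\fa^*}\cosh\xi(Y)\,d\sigma_\lambda(\xi)\le e^{C(1+|\lambda|)}
\qquad(Y\in Q,\ \lambda\in i\fa^*).
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is a convex neighborhood of $0$. Put
\[
q_j(Y)=\frac1{(2j)!}\int_{\fa^*}\xi(Y)^{2j}\,d\sigma_\lambda(\xi),\qquad
P=q_0+q_1+\dots+q_J .
\]
It suffices to bound $P$ on $Q$ independently of $J$. Each $q_j$ is
nonnegative, convex, and invariant under the reflection in $\ker\alpha$. Hence
\begin{equation}\label{eq-sign}
\alpha^{-1}\partial_\alpha q_j\ge0 .
\end{equation}
Recall that
\[
\frac1x-\cot x=\sum_{l\ge1}c_lx^{2l-1}\quad(|x|<\pi),
\qquad c_l=\frac{2\zeta(2l)}{\pi^{2l}}>0,
\]
so that $\coth x=x^{-1}-\sum_l(-1)^lc_lx^{2l-1}$. The Taylor term of $\phi$ of
degree $2j$ is $(-1)^jq_j$. Comparing the terms of degree $2j-2$ in
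\eqref{eq-radial} we find, for $j\ge1$,
\[
Lq_j+\sum_\alpha m_\alpha\,\alpha^{-1}\partial_\alpha q_j
=Eq_{j-1}+\sum_\alpha m_\alpha\sum_{l=1}^{j-1}
c_l\,\alpha^{2l-1}\partial_\alpha q_{j-l}.
\]
By \eqref{eq-sign} every term here is nonnegative. Sum over $1\le j\le J$, drop
the sum on the left, and complete the series on the right. As $|\alpha|<\pi$ on
$Q$, the result is
\begin{equation}\label{eq-upper}
LP\le EP+\sum_\alpha m_\alpha\Big(\frac1\alpha-\cot\alpha\Big)\partial_\alpha P
\le EP+C_0|\nabla P|\qquad\text{on }Q,
\end{equation}
where $C_0$ depends only on $Q$.

On the other hand, for $j\ge1$,
\[
\nabla q_j(Y)=\int\frac{\xi(Y)^{2j-1}\,\xi}{(2j-1)!}\,d\sigma_\lambda,\qquad
Lq_j(Y)=\int\frac{\xi(Y)^{2j-2}\,|\xi|^2}{(2j-2)!}\,d\sigma_\lambda .
\]
Cauchy--Schwarz gives $|\nabla q_j|^2\le\frac{2j}{2j-1}q_jLq_j\le2q_jLq_j$,
and, applied once more to the sum over $j$, it gives
$|\nabla P|^2\le2P\,LP$. Together with \eqref{eq-upper} this shows that
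$\gamma=|\nabla\log P|$ satisfies $\gamma^2\le2E+2C_0\gamma$, whence
$\gamma\le\sqrt{2E}+2C_0$ on $Q$. Since $P(0)=1$, we conclude that
$\log P(Y)\le(\sqrt{2E}+2C_0)|Y|$ for $Y\in Q$.
\end{proof}

In particular, the integral \eqref{eq-bochner} continues
$\varphi_\lambda\circ\exp$ holomorphically to $\cT(2\Omega)$. We denote the
continuation by $\varphi_\lambda(\exp Z)$. It is positive for $Z\in2i\Omega$,
and it is bounded by $2e^{C(1+|\lambda|)}$ for $Z\in\cT(Q)$.

\subsection{Orbital integrals}
Let $B=Z_K(\fa)\backslash K$ and $\cX=B\times i\fa^*$, and let
$d\mu=db\,|\bc(\lambda)|^{-2}d\lambda$, where $\bc$ is Harish-Chandra's
function and $db$ has mass one. The density $|\bc|^{-2}$ is $\cW$-invariant and
of polynomial growth. With the usual normalization of measures, the Fourier
transform
\[
\widehat f(b,\lambda)=\int_Xf(x)\,a(bx)^{\rho-\lambda}\,dx
\]
extends to an isometry of $L^2(X)$ into $L^2(\cX,\mu)$, and
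$f(x)=\int_\cX\widehat f(b,\lambda)\,a(bx)^{\rho+\lambda}\,d\mu$ for
$f\in C_c^\infty(X)$; see \cite[Ch.~III, \S1]{He3}. Haar measure on $G$ is
chosen so that $L^2(X)\subset L^2(G)$ isometrically.

For $f\in L^2(X)$ let $\nu_f$ be the image on $i\fa^*$ of the measure
$|\widehat f|^2\mu$. If $R$ denotes right translation on $L^2(G)$, then
\begin{equation}\label{eq-auto}
\la R(g)f,f\ra=\int_{i\fa^*}\varphi_\lambda(g)\,d\nu_f(\lambda)\qquad(g\in G).
\end{equation}
Indeed, by density we may take $f\in C_c^\infty(X)$. The left side equals
$\int_G\int_Kf(hkg)\,dk\,\overline{f(h)}\,dh$. Now insert the inversion formula
and use
$\int_Ka(bhkg)^{\rho+\lambda}dk=a(bh)^{\rho+\lambda}\varphi_\lambda(g)$.

Put $\psi_\lambda(Z)=\sum_{w\in\cW}e^{\lambda(wZ)}$ for $Z\in\fa_\C$. This
function is positive on $i\fa$. Let $\Lexp$ be the space of $f\in L^2(X)$ with
$\int\psi_\lambda(iY)\,d\nu_f<\infty$ for all $Y\in\fa$. Equivalently,
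$\int e^{C|\lambda|}\,d\nu_f<\infty$ for all $C$. Following \cite{KOS} we set
\[
\cG(\Xi)=\{F\in\cO(\Xi):F|_X\in\Lexp\}
\]
and
\[
\cO_{|F|^2}(iY)=\int_G|F(g\exp(\tfrac i2Y)\cdot x_o)|^2\,dg
\qquad(Y\in2\Omega).
\]
Part (ii) of the next lemma is Faraut's identity \cite{Fa}.

\begin{lemma}\label{lem-gutzmer}
Let $f\in\Lexp$.
\begin{enumerate}
\item[(i)] The map $H\mapsto R(\exp H)f$ extends to a holomorphic map
$Z\mapsto f_Z$ from $\cT(\Omega)$ to $L^2(G)$.
\item[(ii)] If $f=F|_X$ with $F\in\cO(\Xi)$, then
\[
\cO_{|F|^2}(iY)=\int_{i\fa^*}\varphi_\lambda(\exp iY)\,d\nu_f(\lambda)
\qquad(Y\in2\Omega).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=\int\sigma_\lambda\,d\nu_f(\lambda)$, a finite measure on $\fa^*$,
and let $e_Z(\xi)=e^{i\xi(Z)}$. By \eqref{eq-auto} and \eqref{eq-bochner},
\[
\la R(\exp H)f,R(\exp H')f\ra=\la e_H,e_{H'}\ra_{L^2(\sigma)}
\qquad(H,H'\in\fa).
\]
The $e_H$ span a dense subspace of $L^2(\sigma)$, so there is an isometry
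$U:L^2(\sigma)\to L^2(G)$ with $Ue_H=R(\exp H)f$. For $Y\in\Omega$, Tonelli's
theorem gives
\begin{equation}\label{eq-enorm}
\|e_{H+iY}\|^2_{L^2(\sigma)}=\int_{\fa^*}e^{-2\xi(Y)}\,d\sigma(\xi)
=\int_{i\fa^*}\varphi_\lambda(\exp2iY)\,d\nu_f(\lambda),
\end{equation}
and by Lemma \ref{lem-moment} this is locally bounded in $Y$. Hence
$Z\mapsto e_Z$ is a holomorphic map from $\cT(\Omega)$ to $L^2(\sigma)$, and
$f_Z=Ue_Z$ proves (i).

For (ii), let $\chi\in C_c(G)$. The integrals
$\int_GF(g\exp Z\cdot x_o)\chi(g)\,dg$ and $\int_Gf_Z(g)\chi(g)\,dg$ are
holomorphic on $\cT(\Omega)$ and agree on $\fa$, so they agree everywhere.
Thus, for each $Z$, we have $F(g\exp Z\cdot x_o)=f_Z(g)$ for almost all $g$.
Take $Z=\frac i2Y$ and apply \eqref{eq-enorm}.
\end{proof}

\section{The heat kernel transform and its image}

\subsection{Construction of the transform}
Fix $t>0$. The heat kernel of $X$ is
$k_t=\int_{i\fa^*}e^{-tE(\lambda)}\varphi_\lambda\,|\bc(\lambda)|^{-2}d\lambda$
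\cite{Ga}. We use the following standard facts. The kernel $k_t$ lies in
$L^2(X)$ and $\widehat{k_t}=e^{-tE}$. For $f\in L^2(X)$ the function
\[
(k_t*f)(g)=\int_Gk_t(h^{-1}g)f(h)\,dh
\]
is smooth and square integrable, and its Fourier transform is
$e^{-tE}\widehat f$. In particular $k_t$ and $k_t*f$ belong to $\Lexp$.

\begin{proposition}\label{prop-Ht}
For $f\in L^2(X)$ the function $k_t*f$ has a unique holomorphic extension
$H_tf$ to $\Xi$, and $H_tf\in\cG(\Xi)$.
\end{proposition}

\begin{proof}
Since $G$ is unimodular,
$(k_t*f)(g\exp H)=\int_Gk_t(h\exp H)f(gh^{-1})\,dh$. By Lemma
\ref{lem-gutzmer}(i) this extends to the holomorphic function
$Z\mapsto\int_G(k_t)_Z(h)f(gh^{-1})\,dh$ on $\cT(\Omega)$, which is bounded by
$\|(k_t)_Z\|\,\|f\|$ for every $g$. So Lemma \ref{lem-flats} applies. The
extension is unique because $\Xi$ is connected and $X$ is a maximal totally
real submanifold.
\end{proof}

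By uniqueness, $H_t$ is the transform studied in \cite{KS2,KOS}.

\subsection{The image}
The shift operator of \cite{KOS} replaces $\varphi_\lambda$ by $\psi_\lambda$.
Precisely, let $\beta$ be a $\cW$-invariant function on $i\fa^*$ with
$\int|\beta(\lambda)|\psi_\lambda(iY)|\bc(\lambda)|^{-2}d\lambda<\infty$ for
all $Y\in\fa$. Then $D$ sends the holomorphic function
\[
h(Z)=\int_{i\fa^*}\beta(\lambda)\varphi_\lambda(\exp Z)
\frac{d\lambda}{|\bc(\lambda)|^2}
\qquad\text{to}\qquad
(Dh)(Z)=\int_{i\fa^*}\beta(\lambda)\psi_\lambda(Z)
\frac{d\lambda}{|\bc(\lambda)|^2};
\]
here $h$ is defined on $\cT(2\Omega)$ and $Dh$ is entire. The definition makes
sense because $h$ determines $\beta$. Indeed, if $h=0$, then
$\beta\,|\bc|^{-2}d\lambda$ annihilates the spherical transforms of all
functions in $C_c(K\backslash G/K)$, and these are dense in $C_0(i\fa^*)^\cW$
by the Stone--Weierstrass theorem.

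Let $F\in\cG(\Xi)$ and $u=F|_X$. By Lemma \ref{lem-gutzmer}(ii), $\cO_{|F|^2}$
extends to a function $h$ of this kind, with $\beta$ the $\cW$-average of
$\int_B|\widehat u(b,\lambda)|^2db$. Therefore
\begin{equation}\label{eq-D}
(D\cO_{|F|^2})(Z)=\int_{i\fa^*}\psi_\lambda(Z)\,d\nu_u(\lambda)
\qquad(Z\in\fa_\C).
\end{equation}
Finally, let $dY$ be Euclidean measure on $\fa$ and put
\[
w_t(Y)=\frac{e^{2t|\rho|^2}}{|\cW|\,(2\pi t)^{n/2}}\;e^{-|Y|^2/2t}.
\]

\begin{theorem}[Kr\"otz, \'Olafsson and Stanton]\label{thm-main}
If $f\in L^2(X)$ and $F=H_tf$, then
\[
\|f\|^2=\int_\fa(D\cO_{|F|^2})(2iY)\,w_t(Y)\,dY .
\]
Furthermore,
\[
\im H_t=\Big\{F\in\cG(\Xi):\int_\fa(D\cO_{|F|^2})(2iY)\,w_t(Y)\,dY<\infty\Big\}.
\]
\end{theorem}

\begin{proof}
Completing the square gives
$\int_\fa\psi_\lambda(2iY)w_t(Y)\,dY=e^{2tE(\lambda)}$. By \eqref{eq-D} and
Tonelli's theorem, every $F\in\cG(\Xi)$, with $u=F|_X$, satisfies
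\begin{equation}\label{eq-key}
\int_\fa(D\cO_{|F|^2})(2iY)\,w_t(Y)\,dY
=\int_\cX|e^{tE}\,\widehat u|^2\,d\mu\in[0,\infty].
\end{equation}
If $F=H_tf$, then $F\in\cG(\Xi)$ by Proposition \ref{prop-Ht}, and
$e^{tE}\widehat u=\widehat f$. This proves the norm identity and one inclusion.

Conversely, suppose that $F\in\cG(\Xi)$ and that \eqref{eq-key} is finite. The
range of the Fourier transform is a closed subspace of $L^2(\cX,\mu)$. It is
stable under the self-adjoint operator of multiplication by $e^{-tE}$, hence
under all bounded Borel functions of that operator. So it contains
$\min(e^{tE},j)\,\widehat u$ for every $j$, and it contains the limit
$e^{tE}\widehat u$. Write $e^{tE}\widehat u=\widehat f$ with $f\in L^2(X)$.
Then $k_t*f=u$, and $H_tf=F$ by uniqueness of the extension.
\end{proof}

\begin{remark}\label{rem-two}
In the arXiv version of \cite{KOS} the theorem is displayed with the argument
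$iY$, while its proof integrates $\psi_\lambda(2iY)$ against $w_t$. We have
stated the identity which that computation gives. The factor $2$ is needed:
with the argument $iY$ and the same $\cO_{|F|^2}$, $D$ and $w_t$, the right
side of the norm identity would be $\int e^{-3t|\lambda|^2/2}\,d\nu_f(\lambda)$.
One may equally keep $iY$ and replace $w_t(Y)$ by $2^{-n}w_t(Y/2)$.
\end{remark}

\end{document}
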